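\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\sO{\mathcal O}
\def\sS{\mathcal S}
\def\sC{\mathcal C}
\def\bO{\mathbf O}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\op{\mathrm{op}}
\def\KZ{\operatorname{KZ}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Irr{\operatorname{Irr}}
\def\add{\operatorname{add}}

\begin{document}

\title{Young lattices for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the link between quasi-hereditary $q$-Schur algebras and
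permutation modules from general linear groups to all Lie types and all
unipotent characters. Let $G$ be a finite reductive group in good
characteristic and let $\ell$ be a large non-defining prime. To every unipotent
character we attach an indecomposable $\ell$-adic lattice, whose character is
read off from category $\sO$ of a rational Cherednik algebra. We prove that
this lattice is determined by its smallest non-zero Harish-Chandra restriction,
and that the family of these lattices is closed under duality. Modulo $\ell$,
the endomorphism algebra of their sum is quasi-hereditary, with one simple
module for each unipotent character. We obtain triangulated functors from the
Cherednik categories, reduced modulo $\ell$, to the derived category of $G$.
They commute with duality and with Harish-Chandra induction and restriction,
and their images generate the unipotent blocks.
\end{abstract}

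\maketitle
\tableofcontents

\section{Introduction}

In \cite[\S8]{DW}, Du and Wu connect the $i$-quantum group
$\mathbf U^\imath(n)$ with the finite symplectic groups. The $q$-Schur algebra
of type $C$ is a quotient of a hyperalgebra of $\mathbf U^\imath(n)$, and it is
the endomorphism algebra of a sum of permutation modules on parabolic cosets.
The model is the theory of Dipper and James \cite{DJ} for $\mathrm{GL}_n(q)$.
There the permutation modules have one indecomposable summand for each
unipotent character, these summands are self-dual, and their endomorphism
algebra is quasi-hereditary. In other types the permutation modules have too
few summands, and they see only the principal series.

For Hecke algebras a remedy is known. Du, Parshall and Scott \cite{DPS1,DPS2}
enlarge the $q$-permutation modules so that the endomorphism algebra becomes
stratified. In characteristic zero, category $\sO$ of the rational Cherednik
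algebra gives a quasi-hereditary enlargement \cite{GGOR,Ro}. It is natural to
ask what the new summands mean for the finite group $G$. For classical groups
at linear primes, the work of Gruber and Hiss \cite{GrH} reduces the question
to type $A$. At the other primes there is strong evidence for a link. Dudas,
Varagnolo and Vasserot \cite{DVV} found, for unitary groups, the Fock spaces
which also govern category $\sO$. Norton \cite{No} compared the two
decomposition matrices and conjectured an inequality between them. Eteve
\cite{E2} has recently proved that unipotent decomposition matrices are generic
for large $\ell$.

Here we construct the missing $G$-modules for large $\ell$, in every type and
for every unipotent Harish-Chandra series. A lattice for the Hecke algebra of a
series has a smallest and a largest lift to a lattice for $G$, and duality
exchanges the two. In general they differ, already for the Steinberg character
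of $\mathrm{SL}_2(q)$. Our main result, Theorem~\ref{main}, says that they
coincide for every Hecke module coming from a projective object of category
$\sO$. We call the common lifts \emph{Young lattices}. They include the
permutation modules on parabolic cosets, and their class is closed under
duality and under Harish-Chandra induction and restriction. In good
characteristic they realise the quasi-hereditary algebras of all the series
together as one endomorphism algebra over $G$ (Theorem~\ref{End}). They also
give a derived form of the Dipper--James functor (Theorem~\ref{functor}).

The proof compares two kinds of cuspidality. Let $N$ be the number of positive
roots, let $a$ and $A$ be Lusztig's functions, and put $c=N-a-A$. A cuspidal
simple module of $G$ can occur only in unipotent characters with $c\leq0$. A
finite dimensional simple module of a Cherednik algebra of positive rank has a
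label with $c>0$. By induction on the rank, a difference between the two lifts
would need both at once. The use of Alvis--Curtis duality to locate cuspidal
modules follows an idea of Dudas and Malle \cite{DM2}. The projective
characters we need were conjectured by them in \cite{DM1} and constructed by
Eteve \cite{E1}.

These results stop short of a formula for the decomposition numbers of $G$. We
do not prove that our functors are exact, nor Norton's conjecture; see
Remark~\ref{limits}.

The paper is arranged as follows. In \S2, we define the two lifts and compare
them under induction, restriction and duality. The bound for cuspidal modules
is proved in \S3. In \S4, we transfer the projective objects of category $\sO$
to $\ell$-adic Hecke algebras. The main theorem is proved in \S5, the
endomorphism algebra is computed in \S6, and the functors are constructed in
\S7. The last section returns to symplectic groups.

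\smallskip
\noindent
{\bf Some notations.} Let $\mathbf G$ be a connected reductive group over
$\mathbb F_q$, of characteristic $p$, with Frobenius map $F$ and Weyl group
$W$, and put $G=\mathbf G^F$. Let $\ell\neq p$ be a prime dividing $|G|$ and
let $d$ be the order of $q$ modulo $\ell$. Throughout, $\ell$ is \emph{large}:
it exceeds a bound depending only on the root datum of $\mathbf G$ and its
twist by $F$, and not on $q$. For fixed root datum and twist, only finitely
many $d$ occur. In \S\S2--5 the prime $p$ is arbitrary. From \S6 on it is good
for $\mathbf G$.

Let $(\sO,K,k)$ be an $\ell$-modular system, with $K$ a sufficiently large
finite extension of $\mathbb Q_\ell$. A lattice is a module which is free of
finite rank over $\sO$, and we write $RM=R\otimes_\sO M$. The contragredient of
a module or character of a group is marked by $*$. The category of direct
summands of finite direct sums of copies of $M$ is $\add M$.

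\section{Harish-Chandra series and their associated lattices}

For a standard Levi subgroup $M$ of $G$, with parabolic subgroup
$M\ltimes U_M$, put $e_M=|U_M|^{-1}\sum_{u\in U_M}u$. Harish-Chandra induction
$R_M$ and Harish-Chandra restriction $Z\mapsto e_MZ$ are exact and biadjoint.
A module is cuspidal if $e_M$ kills it for all $M\neq G$.

Fix a standard Levi subgroup $L=\mathbf L^F$, with parabolic subgroup $P$, and
a cuspidal unipotent character $\la$ of $L$. Put $e=e_L$. We recall the
following facts from \cite{HL}, \cite[Ch.~8]{Lu} and \cite[\S3.2]{GM}.
\begin{itemize}
\item[(HC1)] The group $W_\la=N_G(\mathbf L)/L$ is a Weyl group. The subsets
$J$ of its set $\Sigma$ of simple reflections index the standard Levi subgroups
$L_J\supseteq L$. No other standard Levi subgroup contains a $G$-conjugate of
$\mathbf L$. The character $\la$ extends to $N_G(\mathbf L)$.
\item[(HC2)] Let $\Lambda$ be a lattice affording such an extension and put
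$V=R_L\Lambda$. There are positive integers $m(s)$, $s\in\Sigma$, such that
$\End_{KG}(KV)^\op=KH$. Here $H=\bigoplus_{w\in W_\la}\sO T_w$ is the Hecke
algebra with $(T_s-q^{m(s)})(T_s+1)=0$, and $T_w$ is a multiple of the standard
intertwining operator supported on $PwP$.
\item[(HC3)] For $L_J$, the corresponding module $V_J$ has as Hecke algebra the
parabolic subalgebra $H_J$. The identification $V=R_{L_J}V_J$ respects the
action of $H_J$.
\end{itemize}
A choice of $q^{1/2}$ identifies $\Irr KH$ with $\Irr W_\la$. For
$\chi\in\Irr W_\la$, let $\rho_\chi$ be the corresponding constituent of $KV$.
Every unipotent character of $G$ arises from exactly one triple
$(L,\la,\chi)$. We abbreviate $R_J=R_{L_J}$ and $e_J=e_{L_J}$, and write
$\Ind_J$, $\Res_J$ for induction and restriction between $H_J$ and $H$.

\begin{lemm}\label{Mackey}
The lattice $V$ is stable under $H$, and multiplication is an isomorphism
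$V_J\otimes_{H_J}H\to e_JV$. If a standard Levi subgroup $M$ does not contain
$L$, then $e_MV=0$.
\end{lemm}
\begin{proof}
The standard intertwining operator attached to $s\in\Sigma$ is an automorphism
of $V$, since $p$ is invertible in $\sO$ \cite{DD}. The operator $T_s$ is a
scalar multiple of it and has unit determinant. So the scalar is a unit and $V$
is stable under $H$.

Let $\tau$ be the symmetrising form of $H$, so that
$\tau(T_xT_{y^{-1}})=\delta_{x,y}q_x$ with $q_x$ a power of $q$. Let
$\pi:H\to H_J$ be the projection killing the $T_w$ outside $H_J$. If $P_J$ is
the parabolic subgroup for $L_J$, then $V=\bigoplus_{g\in G/P_J}gV_J$. Let
$\mathrm{pr}$ be the projection onto $V_J$. By the support property in (HC2),
$\mathrm{pr}(vh)=v\pi(h)$ for $v\in V_J$ and $h\in H$. For shortest right coset
representatives $x,y$ of $\langle J\rangle$ in $W_\la$, we have
$\pi(T_xT_{y^{-1}})=\delta_{x,y}q_y$. Hence
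$$\mathrm{pr}\Big(\big(\textstyle\sum_xv_xT_x\big)T_{y^{-1}}\Big)=q_yv_y
\qquad(v_x\in V_J).$$
Thus multiplication is a split injection of $\sO$-modules. By the Mackey
formula, (HC1) and the cuspidality of $\la$, both sides have the same rank. The
same formula gives the last assertion.
\end{proof}

Put $V^\vee=\Hom_\sO(V,\sO)$, an $H$-$\sO G$-bimodule. The form $\tau$ gives
identifications $V^\vee=\Hom_H(V,H)$ and $V=\Hom_H(V^\vee,H)$.

\begin{defi}
For a left $H$-lattice $Y$, let
$$X^+(Y)=\Hom_H(V^\vee,Y),\qquad
X(Y)=\mathrm{im}\big(V\otimes_HY\longrightarrow X^+(Y)\big),$$
and let $C(Y)=X^+(Y)/X(Y)$. A subscript $J$ denotes the same constructions for
$L_J$, and a subscript $\la$ records the series when needed.
\end{defi}

Thus $X(Y)$ consists of the homomorphisms which factor through a projective
$H$-module. Since $KH$ is semisimple, $X(Y)$ is $V\otimes_HY$ modulo torsion,
and $C(Y)$ has finite length. If $KY$ has character $\sum b_\psi\psi$, then
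$X(Y)$ and $X^+(Y)$ have character $\sum b_\psi\rho_\psi$.

\begin{lemm}\label{IndRes}
Let $Z$ be one of $X,X^+,C$. For an $H$-lattice $Y$ and an $H_J$-lattice $Y'$,
there are natural isomorphisms
$$Z(\Ind_JY')\cong R_JZ_J(Y'),\qquad e_JZ(Y)\cong Z_J(\Res_JY).$$
Moreover, $e_MZ(Y)=0$ if $M$ does not contain $L$.
\end{lemm}
\begin{proof}
The functors $\Ind_J$ and $\Res_J$ are biadjoint and preserve projective
modules. So the adjunctions preserve the property of factoring through a
projective module. Now
$$X^+(\Ind_JY')\cong\Hom_{H_J}(V^\vee,Y')
=\bigoplus_{g\in G/P_J}\Hom_{H_J}\big((gV_J)^\vee,Y'\big)=R_JX^+_J(Y').$$
By Lemma~\ref{Mackey}, $V^\vee e_J=(e_JV)^\vee\cong\Ind_JV_J^\vee$. Hence
$$e_JX^+(Y)=\Hom_H(V^\vee e_J,Y)\cong\Hom_{H_J}(V_J^\vee,\Res_JY).$$
Both isomorphisms restrict to $X$, and therefore pass to $C$. The last
assertion follows from $e_MV=0$.
\end{proof}

Let $Y^*$ be $\Hom_\sO(Y,\sO)$, with each $T_s$ acting by its transpose. For
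the series of $\la^*$ we use the lattice $\Lambda^*$.

\begin{lemm}\label{dual}
There is a natural isomorphism $X^+_\la(Y)\cong X_{\la^*}(Y^*)^*$.
\end{lemm}
\begin{proof}
We have $V^*=R_L\Lambda^*$. The transpose of $T_s$ is supported on $PsP$ and
has eigenvalues $q^{m(s)}$ and $-1$. So it is the generator $T_s$ for the
series of $\la^*$. A linear form on $V^*\otimes_HY^*$ is then the same as a
linear map $V^\vee\to Y$ commuting with every $T_s$. Such a form kills the
torsion, and the assertion follows.
\end{proof}

\begin{remark}
Let $G=\mathrm{SL}_2(q)$, let $\ell\mid q+1$, and let $Y$ be the sign
representation for the principal series. Then $X(Y)$ and $X^+(Y)$ are distinct
lattices in the Steinberg representation. The composition factors of $C(Y)$ are
cuspidal of dimension $q-1$.
\end{remark}

\section{A bound for cuspidal modules}

For a unipotent character $\rho$, let $a_\rho$ and $A_\rho$ be the valuation
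and the degree of its degree polynomial. Let $N$ be the number of positive
roots of $\mathbf G$. Put
$$c(\rho)=N-a_\rho-A_\rho,\qquad
n(\chi)=\sum_{t}m(t)\frac{\chi(t)}{\chi(1)}\quad(\chi\in\Irr W_\la).$$
Here $t$ runs over the reflections of $W_\la$, and $m$ is extended to them by
conjugation. For $\phi\in\Irr W$, define $n(\phi)$ in the same way with $m=1$.

Let $\mathsf R$ be the linear map on $\C W$ sending $w$ to the Deligne--Lusztig
character $R_{T_w}^G(1)$. Let $D$ be Alvis--Curtis duality and $\varepsilon$
the sign character, so that $D\mathsf R(w)=\varepsilon(w)\mathsf R(w)$. Let
$I_\phi$ be the simple two-sided ideal of $\C W$ belonging to $\phi$. By
\cite[Chs.~4, 5]{Lu}, the constituents $\rho$ of elements of
$\mathsf R(I_\phi)$ lie in the family of $\phi$, and
\begin{equation}\label{cfam}
c(\rho)=n(\phi)=a_{\phi\otimes\varepsilon}-a_\phi.
\end{equation}
In particular, $D$ changes the sign of $c$. Let $I_{>t}$ be the sum of the
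$I_\phi$ with $n(\phi)>t$, and define $I_{<t}$, $I_{\leq t}$, $I_{\geq t}$
likewise. The $a$-function is monotone for the two-sided cell order, and
tensoring with $\varepsilon$ reverses this order. So, by \eqref{cfam}, the
ideal $I_{>t}$ is spanned by the Kazhdan--Lusztig elements
$C'_w=\sum_yP_{y,w}(1)y$ which it contains.

\begin{lemm}\label{cn}
For $\chi\in\Irr W_\la$, we have $c(\rho_\chi)=n(\chi)$.
\end{lemm}
\begin{proof}
The degree polynomial of $\rho_\chi$ is that of $\la$, multiplied by the index
$|G:P|$ and divided by the Schur element of $\chi$. Consider the sum of
valuation and degree for each factor. Let $N_L$ be the number of positive roots
of $\mathbf L$. For $\la$ the sum is $N_L$, since $D\la=\pm\la$ forces
$c(\la)=0$. For $|G:P|$ it is $N-N_L$. For the Schur element it is $n(\chi)$;
see \cite[\S9.4]{GP}. Hence $a_{\rho_\chi}+A_{\rho_\chi}=N-n(\chi)$.
\end{proof}

We need two known results, both valid for large $\ell$ and all $p$.
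\begin{itemize}
\item[(B)] The reductions of the unipotent characters form a $\Z$-basis of the
Grothendieck group of the unipotent blocks of $kG$ \cite{GH,Ge}. For a simple
module $S$ in these blocks, let $\widehat S$ be the combination of unipotent
characters whose reduction is $[S]$.
\item[(E)] For each $w\in W$, the virtual character $D\mathsf R(C'_w)$ is, up
to sign, the unipotent part of the character of a projective module
\cite[\S1.2]{E1}.
\end{itemize}
Statement (E) is formulated in \cite{E1} for the Euler characteristic of the
intersection cohomology of the closure of the Deligne--Lusztig variety of $w$.
By \cite[Ch.~3]{Lu}, this Euler characteristic is $\mathsf R(C'_w)$.

\begin{prop}\label{half}
Let $S$ be a composition factor of the reduction of a unipotent character
$\rho$.
\begin{itemize}
\item[(1)] $\widehat S$ is orthogonal to $\mathsf R(I_{<c(\rho)})$.
\item[(2)] If $S$ is cuspidal, then $c(\rho)\leq0$.
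\end{itemize}
\end{prop}
\begin{proof}
Put $t=c(\rho)$. The space $\mathsf R(I_{<t})=D\mathsf R(I_{>-t})$ is spanned
by elements $D\mathsf R(C'_w)$. Take one of them, and let $Q$ be a projective
module given by (E). By \eqref{cfam}, $\rho$ does not occur in $KQ$. So $kQ$
has no non-zero map to any composition factor of the reduction of $\rho$.
Since $\widehat S$ has only unipotent constituents,
$$\pm\langle D\mathsf R(C'_w),\widehat S\rangle=\dim\Hom_{kG}(kQ,S)=0,$$
proving (1).

Suppose that $S$ is cuspidal and $t>0$. By (1), $\widehat S$ is orthogonal to
$\mathsf R(I_{\leq0})$. The operator $D$ is an alternating sum of the operators
$R_Me_M$, so it commutes with reduction and sends $[S]$ to $\pm[S]$. By (B),
$D\widehat S=\pm\widehat S$. As $D$ is an isometry, $\widehat S$ is also
orthogonal to $\mathsf R(I_{\geq0})$, and hence to every $\mathsf R(w)$. The
unipotent part of the regular character is a combination of the $\mathsf R(w)$.
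Thus $\dim S=\widehat S(1)=0$, a contradiction.
\end{proof}

We take $\ell$ large enough for the proposition to hold in all standard Levi
subgroups of $G$.

\section{Young modules for Hecke algebras}

For $J\subseteq\Sigma$, let $\bO_J$ be category $\sO$ of the complex rational
Cherednik algebra of $\langle J\rangle$ on its reflection representation
$\mathfrak h_J$, of dimension $|J|$, with parameters $m(s)/d$ \cite{GGOR}. It
is a highest weight category with a duality fixing the simple objects. Write
$L(\chi)$, $\Delta(\chi)$, $P(\chi)$ for its simple, standard and
indecomposable projective objects. Our sign convention is that the lowest
eigenvalue of the Euler element on $\Delta(\chi)$ is $|J|/2-n(\chi)/d$. Put
$$d_{\psi,\chi}=[\Delta(\psi):L(\chi)]=(P(\chi):\Delta(\psi)).$$
Comparing eigenvalues gives
\begin{equation}\label{order}
d_{\chi,\chi}=1,\qquad
d_{\psi,\chi}\neq0\text{ and }\psi\neq\chi\implies n(\psi)>n(\chi).
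\end{equation}
The Euler element belongs to an $\mathfrak{sl}_2$-triple. So its lowest
eigenvalue on a finite dimensional module is at most $0$, and
\begin{equation}\label{findim}
\dim L(\chi)<\infty\implies n(\chi)\geq d|J|/2.
\end{equation}

\begin{prop}\label{Young}
For a suitable choice of $q^{1/2}$, there are $H_J$-lattices $Y_J(\chi)$, for
$J\subseteq\Sigma$ and $\chi\in\Irr\langle J\rangle$, with the following
properties. Put $Y_J=\bigoplus_\chi Y_J(\chi)$.
\begin{itemize}
\item[(1)] $KY_J(\chi)$ has character $\sum_\psi d_{\psi,\chi}\psi$.
\item[(2)] Parabolic induction and restriction preserve the categories
$\add Y_J$. If $L(\chi)$ is infinite dimensional, then $Y_J(\chi)$ is a summand
of a module induced from $\add Y_{J'}$ for some $J'\subsetneq J$.
\item[(3)] $Y_J(\chi)^*\cong Y_J(\chi)$.
\item[(4)] We have $k\End_{H_J}(Y_J)=\End_{kH_J}(kY_J)$. The opposite of this
algebra is a reduction modulo $\ell$ of the basic algebra of $\bO_J$. It is
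basic and quasi-hereditary, with decomposition numbers $d_{\psi,\chi}$.
\end{itemize}
\end{prop}
\begin{proof}
We first work over $\C[[h]]$. Let $\widehat\bO_J$ be the deformation of $\bO_J$
with parameters $m(s)(1/d+h)$. After the usual rescaling of generators, the
functor $\KZ$ of \cite{GGOR} maps it to modules for the Hecke algebra
$\widehat H_J$ with parameters $v^{2m(s)}$. Here $v=\exp(\pm\pi i(1/d+h))$, the
sign depending on the convention for monodromy. So $\C[[h]]=\C[[v-\xi]]$ for a
root of unity $\xi$ of order $2d$. Let $\widehat Y_J(\chi)$ be the image of the
deformation of $P(\chi)$. It satisfies (1).

The functor $\KZ$ is fully faithful on projective objects, both over $\C$ and
over $\C[[h]]$ (\cite[Thm.~5.16]{GGOR}, \cite[\S5]{Ro}). The induction and
restriction functors of \cite{BE} are exact and biadjoint, and $\KZ$
intertwines them with those of the Hecke algebras (\cite{Sh}; see
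\cite[\S6.1]{RSVV} for the deformation). Hence they preserve projective
objects. An infinite dimensional $L(\chi)$ has a non-zero restriction to a
proper parabolic subgroup \cite{BE}. By adjunction, its projective cover is a
summand of an induced projective object. This gives (2).

For (3), we enlarge the Hecke algebra as in \cite{RSVV,Lo}. We may assume
$J=\Sigma$ and drop the subscript. Let $Q$ be the sum of the objects induced
from the indecomposable projective objects of the $\widehat\bO_{J'}$ with
$|J'|\leq1$. Put $M=\KZ(Q)$ and $B=\End_{\widehat H}(M)^\op$. For $|J'|\leq1$,
each $\widehat Y_{J'}(\chi)$ is the regular module or has rank one, so it is
self-dual. Induction commutes with $*$. Hence $M\cong M^*$, and $M$ lies in
both $\add\widehat Y$ and $\add\widehat Y^*$. So the two algebras
$$\End_{\widehat H}(\widehat Y)^\op\quad\text{and}\quad
\End_{\widehat H}(\widehat Y^*)^\op$$
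have quotient functors to $B$-modules. They are opposite to each other and
split quasi-hereditary. They define the same order on $\Irr W_\la$, since $*$
fixes the irreducible modules over $\C((h))$.

Put $h=0$. A simple object $L'$ killed by $\Hom(Q,-)$ has support of
codimension at least $2$ in $\mathfrak h$. Let $E$ be an object with a standard
filtration. It is free over $\C[\mathfrak h]$, so $\Hom(L',E)=0$. An extension
of $L'$ by $E$ splits over $\C[\mathfrak h]$ for reasons of depth. Its torsion
submodule then splits it in $\bO$, so $\Ext^1(L',E)=0$. Therefore the quotient
functor is fully faithful on objects with a standard filtration. The duality
of $\bO$ gives the same statement for the opposite algebra.

By \cite[Prop.~4.42]{Ro}, both algebras over $\C[[h]]$ are thus $1$-faithful
highest weight covers of $B$. By \cite[Thm.~4.49]{Ro}, two such covers with the
same order are equivalent as covers, compatibly with the labels. Hence
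$\Hom(M,\widehat Y(\chi))\cong\Hom(M,\widehat Y(\chi)^*)$ as $B$-modules. Since
$\widehat H$ is a summand of $M$, we obtain (3).

It remains to pass to $\sO$. The Hecke algebras are split semisimple over
$\C(v)$. So every $\widehat H_J$-lattice is the completion of a lattice over
$\C[v]_{(v-\xi)}$, which is unique up to isomorphism \cite[\S30]{CR}. Thus the
modules and the isomorphisms in (2) and (3) descend to this ring. By full
faithfulness, the linear system defining $\End(\widehat Y_J)$ has the same rank
at $v=\xi$ as generically. Its matrix is therefore equivalent, over this ring,
to a diagonal matrix with entries $0$ and $1$.

These data involve finitely many coefficients. They are defined over
$A[v,f^{-1}]$, for a finitely generated subring $A\subset\C$ containing $\xi$
and a polynomial $f\in A[v]$ with $f(\xi)=1$. Over this ring the endomorphism
algebras commute with every base change. At $v=\xi$ they are $A$-forms of the
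basic algebras of the $\bO_J$. After enlarging $A$, their radicals and heredity
chains are defined over $A$, with free subquotients. By the Nullstellensatz,
there is a $\Z[\xi]$-algebra map $A\to\sO_{E'}[1/b]$, where $\sO_{E'}$ is the
ring of integers of a number field $E'$ and $b\geq1$.

Let $\ell\nmid2db$. Since $q$ has order $d$ in $k$, it has a square root
$q^{1/2}\in\sO$ whose image in $k$ has order $2d$. Embed $E'$ in $K$ so that
$\xi$ and $q^{1/2}$ have the same image in $k$. Then $v\mapsto q^{1/2}$ defines
a ring map $A[v,f^{-1}]\to\sO$, and base change gives lattices satisfying
(1)--(4). There are finitely many choices of $(W_\la,m,d)$, so the excluded
primes do not depend on $q$.
\end{proof}

We write $Y(\chi)=Y_\Sigma(\chi)$, $Y_\la=Y_\Sigma$ and
$\sS_\la=\End_H(Y_\la)^\op$. The objects of $\add Y_\la$ are the \emph{Young
modules}, and $\sS_\la$ is the \emph{$q$-Schur algebra of the series}.

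\section{Self-duality of Young lattices}

We call $X_\la(\chi):=X(Y(\chi))$ the \emph{Young lattice} of $\rho_\chi$. By
Proposition~\ref{Young}(1), its character is
\begin{equation}\label{char}
\sum_{\psi\in\Irr W_\la}[\Delta(\psi):L(\chi)]\,\rho_\psi.
\end{equation}
By Lemma~\ref{IndRes} and Proposition~\ref{Young}(2), direct sums of Young
lattices are preserved by Harish-Chandra induction and restriction. We can now
prove the main result.

\begin{theo}\label{main}
Let $\ell$ be large and let $(L,\la)$ be any unipotent cuspidal pair of $G$.
\begin{itemize}
\item[(1)] For every Young module $Y$, we have $X(Y)=X^+(Y)$.
\item[(2)] There is an isomorphism $X_\la(Y)^*\cong X_{\la^*}(Y^*)$, natural in
the Young module $Y$. In particular,
$$X_\la(\chi)^*\cong X_{\la^*}(\chi),$$
and the Young lattices of the principal series are self-dual.
\item[(3)] For a Young module $Y$, the lattice $X(Y)$ is the only full
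$G$-stable lattice $Z$ in $KX(Y)$ with $eZ=eX(Y)$.
\end{itemize}
\end{theo}
\begin{proof}
We show that $C_J(Y_J(\chi))=0$ by induction on $|J|$. If $J=\emptyset$, then
$H_J=\sO$ and every lattice is projective. For the inductive step we may
replace $G$ by $L_J$. So assume $J=\Sigma\neq\emptyset$ and put $Y=Y(\chi)$.

Suppose first that $L(\chi)$ is infinite dimensional. Then $Y$ is a summand of
$\Ind_{J'}Y'$, where $J'\subsetneq\Sigma$ and $Y'\in\add Y_{J'}$. By
Lemma~\ref{IndRes}, $C(Y)$ is a summand of $R_{J'}C_{J'}(Y')$, which is zero by
induction.

Suppose now that $L(\chi)$ is finite dimensional. For $J'\subsetneq\Sigma$, the
module $\Res_{J'}Y$ lies in $\add Y_{J'}$. Lemma~\ref{IndRes} and induction
then give $e_MC(Y)=0$ for every proper standard Levi subgroup $M$. Hence all
composition factors of $C(Y)$ are cuspidal. On the other hand, $C(Y)$ is a
quotient of $X^+(Y)$ of finite length. So each of its composition factors
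occurs in the reduction of some $\rho_\psi$ with $d_{\psi,\chi}\neq0$. By
Lemma~\ref{cn}, \eqref{order} and \eqref{findim},
$$c(\rho_\psi)=n(\psi)\geq n(\chi)\geq d|\Sigma|/2>0.$$
By Proposition~\ref{half}(2), no such factor is cuspidal. Thus $C(Y)=0$,
proving (1).

Part (2) follows from (1), Lemma~\ref{dual} and Proposition~\ref{Young}(3).

For (3), put $X=X(Y)$. Since $V$ is generated by $\Lambda\subseteq eV$, the
$G$-module $X$ is generated by $eX$. So $Z\supseteq X$. The dual lattices then
satisfy $Z^*\subseteq X^*$ and $eZ^*=eX^*$. By (2), $X^*$ is generated by
$eX^*$. Hence $Z^*=X^*$ and $Z=X$.
\end{proof}

\section{A realisation of the $q$-Schur algebras}

From now on, $p$ is good for $\mathbf G$. By \cite{DM2}, every cuspidal
unipotent character then remains irreducible modulo the large prime $\ell$. So
$k\Lambda$ is simple, and $\Lambda$ is unique up to a scalar. Put
$$\mathbf X=\bigoplus_{(L,\la)}\ \bigoplus_{\chi\in\Irr W_\la}X_\la(\chi).$$
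The summands are indexed by all unipotent characters of $G$, and
$\mathbf X^*\cong\mathbf X$ by Theorem~\ref{main}.

\begin{theo}\label{End}
For $R=\sO$ and $R=k$, there is an algebra isomorphism
$$\End_{RG}(R\mathbf X)^\op\cong\prod_{(L,\la)}R\sS_\la.$$
Hence the modules $kX_\la(\chi)$ are indecomposable and pairwise
non-isomorphic, the algebra $\End_{kG}(k\mathbf X)$ is quasi-hereditary, and
$\Ext^1_{\sO G}(\mathbf X,\mathbf X)=0$.
\end{theo}
\begin{proof}
Let $Y,Y'$ be Young modules of one series, and put $X=X(Y)$, $X'=X(Y')$. By
Lemma~\ref{Mackey}, $eV\otimes_HY=\Lambda\otimes_\sO Y$. This is torsion free,
so it equals $eX$. Frobenius reciprocity identifies the $H$-linear map
$$RY\longrightarrow\Hom_{RG}(RV,RX),\qquad y\longmapsto(v\mapsto v\otimes y),$$
with the map $RY\to\End_{RL}(R\Lambda)\otimes_RRY$. It is bijective because
$\End_{RL}(R\Lambda)=R$. We therefore get maps
$$R\Hom_H(Y,Y')\longrightarrow\Hom_{RG}(RX,RX')\longrightarrow
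\Hom_{RH}(RY,RY').$$
The second is injective, as $RX$ is a quotient of a sum of copies of $RV$. The
composite is bijective by Proposition~\ref{Young}(4). So both are bijective.

Now let $X,X'$ be Young lattices of distinct series $(L,\la)$ and $(L',\la')$,
with induced lattices $V,V'$. Their characters are disjoint, so
$\Hom_{\sO G}(X,X')=0$. The module $kX$ is a quotient of a sum of copies of
$kV$. By Theorem~\ref{main}(2), $kX'$ is a \emph{submodule} of a sum of copies
of $kV'$. By (HC1) and (B), the pairs $(L,k\Lambda)$ and $(L',k\Lambda')$ are
non-conjugate, and both modules are simple and cuspidal. The Mackey formula
gives $\Hom_{kG}(kV,kV')=0$. Hence $\Hom_{kG}(kX,kX')=0$.

This proves the isomorphism. The next two assertions follow from
Proposition~\ref{Young}(4). Finally, every endomorphism of $k\mathbf X$ lifts
to $\mathbf X$. So a uniformiser of $\sO$ acts injectively on
$\Ext^1_{\sO G}(\mathbf X,\mathbf X)$. This module has finite length and is
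therefore zero.
\end{proof}

\section{A Dipper--James type functor}

We first fix labels for the simple modules. By \cite{BDT}, the simple modules
in the unipotent blocks can be written $S_\rho$, and the families can be
totally ordered, so that the reduction of $\rho$ is $[S_\rho]$ plus a sum of
$[S_\sigma]$ with $\sigma$ in earlier families. Write $\sigma\prec\rho$ if
$c(\sigma)>c(\rho)$, or if $c(\sigma)=c(\rho)$ and $\sigma$ lies in an earlier
family.

\begin{lemm}\label{tri}
If $S_\sigma$ occurs in the reduction of $\rho$ and $\sigma\neq\rho$, then
$\sigma\prec\rho$.
\end{lemm}
\begin{proof}
It suffices to show $c(\sigma)\geq c(\rho)$. The character $\sigma$ occurs in
some element $f$ of some $\mathsf R(I_\phi)$. All constituents of $f$ lie in
the family of $\sigma$, while $\widehat S_\sigma-\sigma$ involves only earlier
families. So $\langle\widehat S_\sigma,f\rangle\neq0$. By
Proposition~\ref{half}(1) and \eqref{cfam}, $c(\sigma)=n(\phi)\geq c(\rho)$.
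\end{proof}

Let $\sC_\la$ be the Ringel dual \cite{Ri} of $k\sS_\la$-{\bf mod}. This is the
highest weight category whose tilting objects form the category $\add kY_\la$.
Its indecomposable tilting objects are $T(\chi)=kY(\chi)$, and
$(T(\chi):\nabla(\psi))=d_{\psi,\chi}$ for the costandard objects
$\nabla(\psi)$. We write $E(\chi)$ for its simple objects. Over $\C$, the
Ringel dual of $\bO_\Sigma$ is again $\bO_\Sigma$, with labels tensored by the
sign character \cite[\S4]{GGOR}. So $\sC_\la$ is also a reduction modulo $\ell$
of category $\sO$.

We have $D^b(\sC_\la)=K^b(\add kY_\la)$. Applied term by term, the functors
$*$, $\Ind_J$ and $\Res_J$ define duality, induction and restriction on these
derived categories.

\begin{theo}\label{functor}
For each unipotent cuspidal pair $(L,\la)$ there is a triangulated functor
$$\Psi_\la:D^b(\sC_\la)\longrightarrow D^b(kG\text{-{\bf mod}}),\qquad
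T(\chi)\longmapsto kX_\la(\chi),$$
which is fully faithful on the category of tilting objects and has the
following properties.
\begin{itemize}
\item[(1)] The class of $\Psi_\la\nabla(\chi)$ is the reduction of $\rho_\chi$.
\item[(2)] $\Psi_\la$ intertwines induction and restriction with Harish-Chandra
induction and restriction.
\item[(3)] There is a natural isomorphism
$\Psi_\la(M)^*\cong\Psi_{\la^*}(M^*)$.
\item[(4)] The module $S_{\rho_\chi}$ occurs exactly once in the cohomology of
$\Psi_\la E(\chi)$, in degree $0$. Every other composition factor is an
$S_\sigma$ with $\sigma\prec\rho_\chi$.
\item[(5)] The images of the $\Psi_\la$ generate the bounded derived category
of the unipotent blocks of $kG$. Together they induce an isomorphism of
Grothendieck groups.
\end{itemize}
\end{theo}
\begin{proof}
By the proof of Theorem~\ref{End}, $kY\mapsto kX(Y)$ is a well defined and
fully faithful additive functor on $\add kY_\la$. Define $\Psi_\la$ by applying
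it to complexes. Part (1) follows from \eqref{char} by inverting the
unitriangular matrix $(d_{\psi,\chi})$. Parts (2) and (3) follow from
Lemma~\ref{IndRes} and Theorem~\ref{main}(2). The isomorphisms there remain
natural over $k$, since all morphisms lift to $\sO$.

The object $E(\chi)$ is isomorphic to a bounded complex of tilting objects in
which $T(\chi)$ occurs once, in degree $0$, and every other summand $T(\psi)$
has $n(\psi)>n(\chi)$. For such $\psi$, we have $\rho_\psi\prec\rho_\chi$ by
Lemma~\ref{cn}. By \eqref{order}, \eqref{char} and Lemma~\ref{tri}, any
$kX_\la(\psi)$ contains $S_{\rho_\psi}$ once, and its other composition factors
have smaller labels. This gives (4). By induction along $\prec$, every $S_\rho$
lies in the triangulated subcategory generated by the images. The last
assertion of (5) follows from (1) and (B).
\end{proof}

As an application, we get a criterion for irreducibility which is the same in
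all types.

\begin{coro}
The character $\rho_\chi$ remains irreducible modulo $\ell$ if and only if
$\Delta(\chi)$ is projective in $\bO_\Sigma$.
\end{coro}
\begin{proof}
Put $Y=Y(\chi)$ and $X=X_\la(\chi)$. By \eqref{char}, $\Delta(\chi)$ is
projective if and only if $X$ has character $\rho_\chi$.

Suppose that $\rho_\chi$ remains irreducible. Let $X_1$ and $X_2$ be the
intersections of $X$ with the $\rho_\chi$-isotypic part of $KX$ and with its
complement. A composition factor of $X/(X_1\oplus X_2)$ occurs both in
$\rho_\chi$ and in some $\rho_\psi\prec\rho_\chi$. By Lemma~\ref{tri} there is
none. Since $X$ is indecomposable, $X_2=0$.

Conversely, suppose that $X$ has character $\rho_\chi$. Then
$\End_{kH}(kY)=k$. The module $kY$ is self-dual. So are the simple
$kH$-modules, because $kH$ is cellular for large $\ell$ \cite{Ge2}. A simple
quotient of $kY$ is thus also a submodule, and it follows that $kY$ is simple.
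Let $U\neq0$ be a submodule of $kX$. By Theorem~\ref{main}(2), $U$ embeds in a
sum of copies of $kV$, so $eU\neq0$. As $eU\subseteq k\Lambda\otimes kY$, the
space $\Hom_{kG}(kV,U)$ is a non-zero submodule of $\Hom_{kG}(kV,kX)=kY$. It is
therefore all of $kY$, and $U=kX$.
\end{proof}

\section{Finite symplectic groups and $i$-quantum groups}

Let $G=\mathrm{Sp}_{2r}(q)$ with $q$ odd. There is one unipotent series for
each $t\geq0$ with $t(t+1)\leq r$. Its group $W_\la$ has type $B_{r-t(t+1)}$,
with $m(s)=2t+1$ for the sign change and $m(s)=1$ for the transpositions. Write
$\sS_t$ for its $q$-Schur algebra.

Let $R$ be $\sO$ or $k$. By \cite[\S8]{DW}, the $q$-Schur algebra of type $C$
is
$$\sS^\imath_R(n,r)\cong
\End_{RG}\Big(\bigoplus_\mu\Ind_{P_\mu}^GR\Big)^\op,$$
where $\mu$ runs over the compositions of $r$ with $n$ parts and $P_\mu$ has
Levi subgroup $\prod_i\mathrm{GL}_{\mu_i}(q)$. It is a quotient of the
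hyperalgebra $U^\imath_R(n)$ defined there.

\begin{coro}
Let $\ell$ be large with respect to $r$.
\begin{itemize}
\item[(1)] Every Young lattice of $G$ is self-dual and indecomposable. If $d$
is even, the multiplicities in its character are values at $1$ of parabolic
Kazhdan--Lusztig polynomials of affine type $A$.
\item[(2)] The algebra $\sS^\imath_R(n,r)$ is Morita equivalent to a
centraliser subalgebra $f(R\sS_0)f$, with $f^2=f$. Hence a quotient category of
$R\sS_0$-{\bf mod} is a full subcategory of $U^\imath_R(n)$-{\bf mod}.
\end{itemize}
\end{coro}
\begin{proof}
A Levi subgroup of $G$ has at most one cuspidal unipotent character, so
$\la^*=\la$. The first assertion follows from Theorems~\ref{main} and
\ref{End}. The description of the numbers $[\Delta(\psi):L(\chi)]$ in
\eqref{char} is the theorem of \cite{RSVV,Lo,We}.

By \eqref{order}, the Young module of the trivial character of
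$\langle J\rangle$ is the index representation of $H_J$. In the principal
series its Young lattice is the trivial module of $L_J$. So every
$\Ind_{P_\mu}^G\sO$ is a direct sum of Young lattices of the principal series,
and (2) follows from Theorem~\ref{End}.
\end{proof}

\begin{remark}\label{limits}
(1) Suppose that $\Psi_\la$ sent $\sC_\la$ into $kG$-{\bf mod}. Then the rows
of the decomposition matrix of $G$ belonging to this series would be the
product of the decomposition matrix of $\sC_\la$ with a non-negative matrix.
For the principal series this would give the inequalities conjectured in
\cite{No}. We have not proved this exactness, and we do not expect it in every
type. In a block with cyclic defect, it forbids an edge to leave a
Harish-Chandra branch of the Brauer tree at an interior vertex. The principal
$\Phi_{15}$-block of $E_8(q)$, determined in \cite{CDR}, appears to have such
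an edge. We do not know whether $\Psi_\la$ is exact for the classical groups.

(2) Our bound on $\ell$ is not explicit. The proof of Theorem~\ref{main}
applies at any prime for which Proposition~\ref{half}(2) holds in the Levi
subgroups and the Hecke algebras have lattices with the properties in
Proposition~\ref{Young}(1)--(3).
\end{remark}

\end{document}
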